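# Optimal randomized multiple testing with e-values, without certification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose and Bartroff found the optimal randomized improvement of e-BH within a class of "certified" rules. Bai and Ramdas found a larger rule, RC-eBH, that maximizes the expected number of rejections in a larger certified class. We remove the certification assumption. We construct a rule whose rejection set contains those of both rules and which strictly improves RC-eBH whenever the number of hypotheses is at least $1/\alpha$. For every level $\alpha<1/2$, it is admissible among all randomized rules that control the false discovery rate under arbitrary dependence. At every input it also has the most expected rejections among all symmetric valid improvements of RC-eBH. Finally, we bound how much any other valid rule can gain over it.

## 1. Setting and previous results

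Fix $K\ge2$ and $\alpha\in(0,1)$, and put $k=\lfloor\alpha K\rfloor$. We rescale the vector $x\in[0,\infty)^K$ of e-values to $y=\alpha x$. Write $[m]=\{1,\dots,m\}$ and $(t,m]=\{t+1,\dots,m\}$. For a vector $v$, write $v(S)=\sum_{i\in S}v_i$, and put $\bar y_S=y(S)/|S|$.

A *rule* $D$ assigns measurably to each $y$ a random set $D(y)\subseteq[K]$, using randomness independent of the data. Its *inclusion probabilities* and its *load* are
$$
\pi_i^D(y)=\mathbb P\{i\in D(y)\},\qquad z_i^D(y)=\mathbb E\,\frac{\mathbf 1\{i\in D(y)\}}{|D(y)|\vee1}.
$$
If $S$ is the set of true nulls and $Y$ is the random input, the false discovery rate (FDR) is $\mathbb E\sum_{i\in S}z_i^D(Y)$.

- $D$ is *valid* if its FDR is at most $\alpha$ for every $S$ and every $Y$ with $\mathbb EY_i\le\alpha$ for all $i\in S$.
- $D'$ *dominates* $D$ if $\pi^{D'}(y)\ge\pi^D(y)$ coordinatewise for all $y$. Pathwise containment implies dominance.
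- A valid rule is *admissible* if every valid rule dominating it has the same inclusion probabilities.
- $D$ is *symmetric* if its law is equivariant under relabeling of the hypotheses.

The *symmetrization* $\bar D$ relabels uniformly at random, applies $D$, and undoes the relabeling. It is valid if $D$ is, and it dominates every symmetric rule that $D$ dominates.

The best previous results are the following.

**Conditional certification.** Bose and Bartroff [2] call $D$ *conditionally certified* if $z_i^D(y)\le y_i/K$ for all $i$ and $y$. With $U$ uniform on $(0,1)$, they show that
$$
D^\star=\{i:U\le G_i\},\qquad G_i=\frac1K\sum_j\min(y_i,y_j),
$$
belongs to this class and dominates every member of it. It contains e-BH [6] and U-eBH [7]. They note that this does not establish admissibility among all valid rules.

**Mean certification.** Call $D$ *mean-certified* if its load satisfies $z(S)\le\bar y_S$ for all nonempty $S$ and all $y$. This is the randomized form of the constraint defining closed e-BH [8], and it is weaker than conditional certification. Bai and Ramdas [1] give a closed-form rule, RU-eBH, that maximizes the expected number of rejections under conditional certification. By the uniqueness theorem of [2], it has the law of $D^\star$. They also give a larger closed-form rule, **RC-eBH**, that maximizes the expected number of rejections among mean-certified rules. We denote RC-eBH by $D^\circ$ and its inclusion probabilities by $\pi^\circ$. Section 4 describes it explicitly.

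**Admissibility.** Sun and Wang [4] prove admissibility and complete-class theorems for deterministic procedures. Their comparison classes do not contain randomized rules.

To my knowledge, no improvement of e-BH was previously known to be admissible among randomized rules.

## 2. New results

For $z\ge0$ with $z([K])\le1$, define
$$
p_i(z)=\sum_j\min(z_i,z_j),\qquad D_z=\{i:U\le p_i(z)\}.
$$
For $1\le s\le K$, put
$$
h_s(t)=\alpha+\lambda_s(t-\alpha),\qquad
\lambda_s=\begin{cases}\dfrac{(1-\alpha)s}{K-\alpha s},&s\le k,\\[2mm]1,&s>k.\end{cases}
$$
Let $Z(y)$ be the set of $z\ge0$ such that
$$
z([K])\le1,\qquad p(z)\ge\pi^\circ(y),\qquad z(S)\le h_{|S|}(\bar y_S)\quad\text{for all }S\ne\emptyset. \tag{1}
$$
Each $p_i$ is concave and piecewise linear, so $Z(y)$ is a polytope. We will show that it is nonempty.

A vector $w\ge0$ is *ordered at $y$* if $y_i\le y_j$ implies $w_i\le w_j$. A *weight function* is a measurable, permutation-equivariant map $y\mapsto w(y)$ with $w(y)$ ordered at $y$.

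**Definition.** For a weight function $w$, let $z^w(y)$ be the maximizer of $\sum_iw_i(y)p_i(z)$ over $Z(y)$ that has least Euclidean norm. Set $D^w(y)=D_{z^w(y)}$. Write $D^\sharp$ for the case $w\equiv(1,\dots,1)$.

**Theorem 1 (main theorem).** Let $w$ be a weight function.

**(a)** The rule $D^w$ is symmetric and valid, and it rejects a prefix of the e-values in decreasing order. With a shared uniform variable,
$$D^\star\subseteq D^\circ\subseteq D^w.$$

**(b)** Let $\alpha<1/2$. For every symmetric valid rule $D$ dominating $D^\circ$ and every $y$,
$$\sum_iw_i(y)\pi_i^D(y)\le\sum_iw_i(y)\pi_i^{D^w}(y).$$
In particular, $\mathbb E|D(y)|\le\mathbb E|D^\sharp(y)|$.

**(c)** If $\alpha<1/2$ and all weights are positive, then $D^w$ is admissible among all randomized rules, symmetric or not. In particular, $D^\sharp$ is admissible.

**(d)** If $\alpha<1/K$, then $D^w=D^\circ$. Suppose instead that $\alpha\ge1/K$. At every input with $k$ coordinates at most $\varepsilon\le1/(2K)$ and all others at least $K$,
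$$
\mathbb E|D^\sharp(y)|-\mathbb E|D^\circ(y)|\ge k\Big(\frac1{1+\alpha}-K\varepsilon\Big)>0.
$$
Consequently, RC-eBH is admissible if and only if $\alpha<1/K$.

**(e)** We have $D^w(y)=D^\circ(y)$ unless every nonempty outcome of $D^\circ(y)$ has at least $K-k$ elements.

Thus the gain over RC-eBH occurs only where RC-eBH rejects either nothing or almost everything. By (b), this limitation is unavoidable when $\alpha<1/2$.

The second theorem treats competitors that need not dominate $D^\circ$. Call a rule *saturated* if it rejects everything whenever closed e-BH does, that is, whenever $\bar y_S\ge|S|/K$ for all nonempty $S$.

**Theorem 2.** Let $D'$ be $D^\circ$ or $D^\sharp$. Fix an input $y$ and a vector $w$ ordered at $y$.

**(a)** If $D$ is symmetric, valid and saturated, then $\mathbb E|D'(y)|\ge(1-k/K)\,\mathbb E|D(y)|$.

**(b)** If $D$ is any symmetric valid rule, then
$$
\sum_iw_i\pi_i^{D'}(y)\ge\frac34\sum_iw_i\pi_i^D(y)-\alpha\sum_iw_i.
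$$
If $D$ is any mean-certified rule, this holds without the last term.

**(c)** Let $\alpha<1/2$. In the comparison with mean-certified rules, $3/4$ is the best constant for $D'$ that holds for all $K$. For $K\ge4$, no valid rule satisfies that comparison, for all $y,w,D$, with a constant exceeding $\frac45+\frac6{5(K-1)}$.

These results have consequences for true discoveries. Let $A$ be the random set of false nulls, with $\mathbb E|A|>0$. Suppose that the law of $(Y,A)$ is invariant under relabeling and that $w_i(y)=\mathbb P(i\in A\mid Y=y)$ is a weight function. An example is the i.i.d. two-groups model with monotone likelihood ratio. Define
$$
\operatorname{Power}(D)=\frac{\mathbb E|D(Y)\cap A|}{\mathbb E|A|}=\frac{\mathbb E\sum_iw_i(Y)\pi_i^D(Y)}{\mathbb E\sum_iw_i(Y)}.
$$
Symmetrization does not change power. So for $\alpha<1/2$, the rule $D^w$ is most powerful among all valid rules dominating RC-eBH. Moreover, for **every** valid rule $D$, even one designed for the model,
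$$\operatorname{Power}(D^\sharp)\ge\tfrac34\operatorname{Power}(D)-\alpha.$$

Theorem 2(c) shows that the simultaneous optimality in [2] cannot extend to all valid rules. It does extend to all improvements of e-BH that keep the stronger FDR bound of e-BH.

**Theorem 3.** Suppose that $D$ rejects everything at $y=(1,\dots,1)$, as every rule dominating e-BH does. Then $D$ has FDR at most $\alpha|S|/K$, for every null set $S$ and all e-values, if and only if it is conditionally certified. Hence $D^\star$ dominates every such rule with this FDR bound.

In the proofs, we label a fixed input so that $y_1\le\dots\le y_K$.

## 3. Loads

The first lemma is the argument of [2], stated for an arbitrary load.

**Lemma 1.** Let $z\ge0$ and $z([K])\le1$.

(i) The set $D_z$ has load $z$ and inclusion probabilities $p(z)$.

(ii) Any random set $D$ with load $z$ has inclusion probabilities at most $p(z)$. If equality holds in every coordinate, then $D$ has the law of $D_z$.

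*Proof.* Assume that $z$ is nondecreasing, and put $z_0=p_0=0$. Then $p_K=z([K])\le1$ and
$$p_{t+1}-p_t=(K-t)(z_{t+1}-z_t),\qquad0\le t<K. \tag{2}$$
So $D_z=(T,K]$, where for $t<K$ the probability of $T=t$ is the quantity in (2). The load of $i$ is $\sum_{t<i}(z_{t+1}-z_t)=z_i$. This proves (i).

For (ii), put $\xi_i=\mathbf1\{i\in D\}/(|D|\vee1)$. Then $\mathbf1\{i\in D\}=\sum_j\min(\xi_i,\xi_j)$, and $\mathbb E\min(\xi_i,\xi_j)\le\min(z_i,z_j)$. Equality throughout forces $\xi_i\le\xi_j$ almost surely for $i<j$. Then $D$ has the form $(T,K]$, so its inclusion probabilities determine its law. ∎

**Proof of Theorem 3.** Conditional certification gives the FDR bound by summing over $S$. For the converse we use a three-point mixture, as in the proof of [4, Theorem 4.1]. Fix $y$ and $i$, and take $S=\{i\}$. For small $\varepsilon>0$, let $Y$ equal $y$ with probability $\varepsilon$, equal $(1,\dots,1)$ with probability $\alpha-\varepsilon y_i$, and equal $0$ otherwise. Then $\mathbb EY_i=\alpha$, so
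$$\varepsilon z_i^D(y)+\frac{\alpha-\varepsilon y_i}K\le\frac\alpha K.$$
Thus $z_i^D(y)\le y_i/K$. Lemma 1(ii) now gives $\pi_i^D\le1\wedge G_i$. ∎

For a random set $(T,K]$, write $\mathbb E_*$ for the integral over the event $\{T<K\}$. The next inequality is our main tool for checking (1).

**Lemma 2.** Let $z$ be a nondecreasing load, and write $D_z=(T,K]$. Let $|S|=s\ge1$ and $q=|S\cap D_z|$. If
$$y(S)\ge\mathbb E_*\frac{q(q+T)}{K-T}, \tag{3}$$
then $z(S)\le\bar y_S$ and $z(S)\le h_s(\bar y_S)$.

*Proof.* We have $z(S)=\mathbb E_*[q/(K-T)]$ and $q+T\ge s$. This gives the first claim, and also the second when $s>k$.

Let $s\le k$. On $\{T<K\}$,
$$
s+\frac{q(q+T)}{K-T}-(K+s)\frac q{K-T}=\frac{(s-q)(K-T-q)}{K-T}\ge0.
$$
Hence $z(S)\le1\wedge g(\bar y_S)$, where $g(t)=s(1+t)/(K+s)$. The increasing affine functions $g$ and $h_s$ both equal $1$ at $t=K/s$. Their slopes satisfy
$$\lambda_s\le\frac s{K+s}, \tag{4}$$
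which is equivalent to $s\le\alpha K$. Thus $h_s\ge g$ on $[0,K/s]$, and $h_s\ge1$ beyond $K/s$. ∎

## 4. The structure of RC-eBH

This section rederives RC-eBH in the form we need. The rule, its optimality and its containment of $D^\star$ are due to [1]. The construction is an instance of the classical idea of a lexicographically optimal base [3].

Put $b_0=0$ and $b_m=1\wedge\bar y_{[m]}$. Let $L$ be the greatest convex minorant of $b$ on $\{0,\dots,K\}$, and put
$$z_j^\circ=L(j)-L(j-1),\qquad\tau=b_K.$$
Then $z^\circ$ is nonnegative and nondecreasing, with total $\tau\le1$.

The *knots* are $0$, $K$, and those $m$ with $z_m^\circ<z_{m+1}^\circ$. A *block* is an interval $(a,a']$ between consecutive knots. At a knot we have $L(m)=b_m$, since otherwise $L(m)$ could be raised. At a knot with $0<m<K$ we also have $L(m)<L(K)\le1$. Therefore
$$y([m])\ge mL(m)\ \text{ for all }m,\qquad\text{with equality at every knot }m<K. \tag{5}$$

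**Lemma 3.** The load $z^\circ$ satisfies (3) for every $S\subseteq[K]$.

*Proof.* Write $D_{z^\circ}=(T,K]$. By (2), $T$ is almost surely a knot. Within each block, replace the elements of $S$ by an initial segment of that block of the same size. This leaves $q$ unchanged and does not increase $y(S)$, so we may assume that $S$ has this form.

Put $\tilde y_j=jL(j)-(j-1)L(j-1)$. By (5), each initial segment $(a,m]$ of a block satisfies
$$y((a,m])\ge mL(m)-aL(a)=\tilde y((a,m]).$$
Hence $y(S)\ge\tilde y(S)$. Since $L(m)=\mathbb E_*[(m-T)_+/(K-T)]$, we have
$$\tilde y_j=\mathbb E_*\frac{(2j-1-T)\mathbf1\{j>T\}}{K-T}.$$
Finally, $\sum_{j\in S,\,j>T}(2j-1-T)\ge\sum_{j=T+1}^{T+q}(2j-1-T)=q(q+T)$. ∎

For a load $z$, let $L_z(m)$ be the sum of its $m$ smallest entries. This is convex in $m$.

**Lemma 4.** The law of $D_{z^\circ}$ is the unique mean-certified law at $y$ that maximizes the expected number of rejections. We may therefore take $D^\circ=D_{z^\circ}$. This rule is symmetric and saturated, it contains $D^\star$, and $z^\circ\in Z(y)$.

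*Proof.* By Lemmas 2 and 3, $z^\circ(S)\le\bar y_S$ and $z^\circ(S)\le h_{|S|}(\bar y_S)$ for all nonempty $S$.

Let $D$ be mean-certified with load $z$. Then $L_z(m)\le z([m])\le b_m$, so $L_z\le L$. By Lemma 1,
$$
\mathbb E|D|\le\sum_ip_i(z)=L_z(K)+2\sum_{m<K}L_z(m)\le\mathbb E|D_{z^\circ}|.
$$
Suppose equality holds. Then $L_z=L$, so $z$ is a rearrangement of $z^\circ$. At each knot, $z([m])\le b_m=L_z(m)$, so $[m]$ carries the $m$ smallest entries of $z$. Since $z^\circ$ is constant on blocks, $z=z^\circ$. Lemma 1(ii) then identifies the law. Uniqueness gives symmetry, and $\pi^\circ=p(z^\circ)$ gives $z^\circ\in Z(y)$.

If $\bar y_{[m]}\ge m/K$ for all $m\ge1$, then $L(m)=m/K$ and $D^\circ=[K]$. Thus $D^\circ$ is saturated.

For $i$ in the last block, $\pi_i^\circ=\tau\ge1\wedge G_i$. For any other $i$, let $m<K$ be the right end of its block. By (5), $y_m\le L(m)+(m-1)z_m^\circ$. Hence
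$$
KG_i\le y([m])+(K-m)y_m\le KL(m)+(K-m)(m-1)z_m^\circ\le K\pi_i^\circ,
$$
because $\pi_i^\circ=L(m)+(K-m)z_m^\circ$. Thus $D^\star\subseteq D^\circ$. ∎

## 5. What validity forces

The following lemma is a form of Vovk and Wang's description of symmetric e-merging functions [5, Theorem 3.2].

**Lemma 5.** Let $D$ be symmetric and valid. For each $s$ there is $\theta_s\in[0,1]$ such that, at every input $y$, the load $z=z^D(y)$ satisfies
$$z(S)\le\alpha+\theta_s(\bar y_S-\alpha)\qquad\text{whenever }|S|=s. \tag{6}$$
In particular, $z(S)\le\max(\alpha,\bar y_S)$.

*Proof.* Let $\Gamma$ be the set of pairs $(\bar y_S,z(S))$ over all inputs and all $S$ of size $s$. For $(t_1,v_1),(t_2,v_2)\in\Gamma$ and $\gamma\in[0,1]$,
$$\gamma t_1+(1-\gamma)t_2\le\alpha\quad\Longrightarrow\quad\gamma v_1+(1-\gamma)v_2\le\alpha. \tag{7}$$
Indeed, by symmetry both pairs can be realized with the same $S$. Choose between the two inputs with probabilities $\gamma$ and $1-\gamma$, permute the coordinates in $S$ uniformly, and apply validity.

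Define
$$\theta_s=\inf\Big\{\frac{\alpha-v}{\alpha-t}:(t,v)\in\Gamma,\ t<\alpha\Big\}.$$
By (7), $v\le\alpha$ whenever $t\le\alpha$. So $\theta_s\ge0$, and (6) holds when $\bar y_S\le\alpha$. The input $y=0$ gives $\theta_s\le1$.

If $t_1<\alpha<t_2$, apply (7) to the mixture with mean $\alpha$. This gives
$$\frac{v_2-\alpha}{t_2-\alpha}\le\frac{\alpha-v_1}{\alpha-t_1}.$$
Taking the infimum over $(t_1,v_1)$ proves the remaining case. ∎

**Lemma 6.** Let $D$ be symmetric and valid.

(i) If $D$ is saturated, then $\theta_s=1$ for all $s>k$.

(ii) If $D$ dominates $D^\circ$ and $\alpha<1/2$, then also $\theta_s\ge\lambda_s$ for all $s\le k$.

*Proof.* (i) Let $|S|=s>k$. Take $y_i=s/K$ on $S$ and $y_i=K$ elsewhere. A saturated rule rejects everything at this input. So $z(S)=s/K=\bar y_S>\alpha$, and (6) forces $\theta_s=1$.

(ii) The rule $D$ is saturated because $D^\circ$ is, so (i) applies. Let $|S|=s\le k$. Take $y_i=K/s$ on $S$ and $y_i=0$ elsewhere. Then $G_i=1$ on $S$, so $D\supseteq S$ almost surely. Since $K-s>k$, part (i) gives $z([K]\setminus S)=0$. Thus $D=S$ almost surely, and (6) reads $1\le\alpha+\theta_s(K/s-\alpha)$. This is $\theta_s\ge\lambda_s$. ∎

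For $s\le k$, the value $\lambda_s$ is the symmetric equality case of the condition in [4, Proposition 3.4] for a deterministic weighted-mean procedure to improve e-BH.

## 6. Proof of the main theorem

Lemma 6 leaves a difficulty. A competitor may use $\theta_s>\lambda_s$, which gives it a larger budget than $h_s$ whenever $\bar y_S>\alpha$. We must show that this extra budget is of no use.

Let $Z^+(y)\supseteq Z(y)$ be obtained from (1) by deleting the constraints for those $S$ with both $|S|\le k$ and $\bar y_S>\alpha$. For $\alpha<1/2$, Lemmas 1, 5 and 6 give
$$z^D(y)\in Z^+(y)\quad\text{for every symmetric valid }D\text{ dominating }D^\circ. \tag{8}$$

**Lemma 7.** Each of $Z(y)$ and $Z^+(y)$ is closed under nondecreasing rearrangement $z\mapsto z^\uparrow$. If $w$ is ordered at $y$, then $\sum_iw_ip_i(z)\le\sum_iw_ip_i(z^\uparrow)$.

*Proof.* Suppose $i<j$ and $z_i>z_j$, and swap these two entries. This swaps $p_i$ and $p_j$. Since $p_i\ge p_j\ge\pi_j^\circ\ge\pi_i^\circ$, the constraint $p\ge\pi^\circ$ is preserved. The weighted sum does not decrease, because $w_i\le w_j$.

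Only sets $S$ containing $j$ but not $i$ gain load. The new load of such a set is the old load of $S'=(S\setminus\{j\})\cup\{i\}$, and $\bar y_{S'}\le\bar y_S$. If the constraint for $S$ is imposed, so is the constraint for $S'$. Since $h_{|S|}$ is increasing, the constraint for $S$ still holds. Finitely many swaps sort $z$. ∎

**Proposition 8.** Let $z\in Z^+(y)$ be nondecreasing, and let $a$ be the largest knot below $K$.

(i) If $a>k$, then $z=z^\circ$.

(ii) If $\alpha<1/2$, then $z\in Z(y)$.

*Proof.* Using the same $U$, write $D^\circ=(T,K]$ and $D_z=(T',K]$. Since $p(z)\ge\pi^\circ$, we have $T'\le T$. The constraints for $[K]$ give, for every $j>a$,
$$\tau=\pi_j^\circ\le p_j(z)\le z([K])\le\tau.$$
So $z$ is constant on $(a,K]$, by (2). Both random sets are empty when $U>\tau$, and
$$T'\le T\le a\qquad\text{when }U\le\tau.$$
In particular, $\mathbb E_*$ refers to the same event for both sets.

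(i) If $a>k$, the constraint for $[a]$ and (5) give
$$
\mathbb E_*\frac{a-T'}{K-T'}=z([a])\le\bar y_{[a]}=L(a)=\mathbb E_*\frac{a-T}{K-T}.
$$
The function $t\mapsto(a-t)/(K-t)$ is strictly decreasing. Hence $T'=T$ almost surely, and $z=z^\circ$.

(ii) By (i) and Lemma 4, we may assume $a\le k$. Then $2a<K$. Take a deleted constraint, so that $|S|=s\le k$ and $\bar y_S>\alpha$. Put
$$J=[a]\cup S,\qquad m=|J|,\qquad C=[a]\setminus S.$$
Since $z$ is constant on $(a,K]$, we have $z(J)=z([m])$.

First suppose $m\le k$. Since $z$ is nondecreasing with total at most $1$,
$$z(S)\le z([m])\le m/K\le\alpha\le h_s(\bar y_S).$$

Now suppose $m>k$. The constraint for $J$ is then imposed, so
$$y(J)\ge m\,z(J)=\mathbb E_*\frac{m(m-T')}{K-T'}. \tag{9}$$
Put $n=|C\cap D^\circ|$ and $n'=|C\cap D_z|$. On $\{U\le\tau\}$ we have $n\le n'\le a-T'$, and $S\cap[a]$ meets $D^\circ$ in $a-T-n$ points. Apply (5) at $a$, and Lemma 3 to $S\cap[a]$:
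$$
y(C)=y([a])-y(S\cap[a])\le\mathbb E_*\frac{a(a-T)-(a-T-n)(a-n)}{K-T}=\mathbb E_*\frac{n(2a-n-T)}{K-T}.
$$
On $\{U\le\tau\}$,
$$
\frac{n(2a-n-T)}{K-T}\le\frac{n(2a-n-T')}{K-T'}\le\frac{n'(2a-n'-T')}{K-T'}\le\frac{n'(2m-n'-T')}{K-T'}.
$$
The first step uses $T'\le T$ and $2a-n\le K$. The second uses that $v\mapsto v(2a-v-T')$ is increasing on $[0,a-T']$. The third uses $a\le m$.

Subtract the resulting bound on $y(C)$ from (9). With $q'=|S\cap D_z|=m-T'-n'$ on $\{U\le\tau\}$, we obtain
$$
y(S)\ge\mathbb E_*\frac{m(m-T')-n'(2m-n'-T')}{K-T'}=\mathbb E_*\frac{q'(q'+T')}{K-T'}.
$$
This is (3) for $z$ and $S$. Lemma 2 gives $z(S)\le h_s(\bar y_S)$. ∎

**Proof of Theorem 1.**

(a) The polytope $Z(y)$ is nonempty by Lemma 4. The objective is continuous and concave, so its maximizers form a compact convex set, which has a unique point of least norm. This point is a semialgebraic function of $(y,w)$, so $D^w$ is measurable. Uniqueness gives symmetry. Together with Lemma 7, it also shows that $z^w$ is nondecreasing, so the rule rejects a prefix.

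The containments follow from (1) and Lemma 4. By Lemma 1, the FDR under a nonempty null set $S$ is at most $\mathbb E\,h_{|S|}(\bar Y_S)\le\alpha$.

(b) Let $z=z^D(y)$. By (8) and Lemma 7, $z^\uparrow\in Z^+(y)$. By Proposition 8, $z^\uparrow\in Z(y)$. Therefore
$$
\sum_iw_i\pi_i^D\le\sum_iw_ip_i(z)\le\sum_iw_ip_i(z^\uparrow)\le\sum_iw_ip_i(z^w).
$$

(c) Let $D$ be any valid rule dominating $D^w$. Its symmetrization $\bar D$ is valid and dominates $D^w$, hence also $D^\circ$. By (b) and positivity of the weights, $\pi^{\bar D}=\pi^{D^w}$. At each input, $\pi^{\bar D}$ is an average of $K!$ vectors. Each is at least $\pi^{D^w}$, and one of them is $\pi^D$. So $\pi^D=\pi^{D^w}$.

(d) If $k=0$, every $z\in Z(y)$ is mean-certified and satisfies $p(z)\ge\pi^\circ$. Lemma 4 then gives $z=z^\circ$. In this case $\alpha<1/K\le1/2$, so $D^\circ$ is admissible by (c).

Let $k\ge1$, and take $y$ as stated. Reject $[K]$ with probability $1/(1+\alpha)$, and reject $(k,K]$ otherwise. Let $z$ be the resulting load. We check that $z\in Z(y)$.

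If $S\subseteq[k]$ has size $s\ge1$, then (4) gives
$$z(S)=\frac s{K(1+\alpha)}\le\frac\alpha{1+\alpha}\le\frac{\alpha K}{K+s}\le h_s(0)\le h_s(\bar y_S).$$
Every other nonempty $S$ has $\bar y_S\ge K/|S|$, so $h_{|S|}(\bar y_S)\ge1$. Finally, $p_j(z)=1$ for $j>k$, while for $j\le k$,
$$\pi_j^\circ\le Kz_j^\circ\le Ky_j\le K\varepsilon<\frac1{1+\alpha}\le p_j(z).$$
Thus $z\in Z(y)$. Summing $p_j(z)-\pi_j^\circ$ gives the stated gain.

(e) If $D^\circ$ has a nonempty outcome with fewer than $K-k$ elements, then $a>k$. Apply Proposition 8(i) to $z^w$. ∎

**Computation.** We may restrict to nondecreasing $z$, where $p(z)$ is linear. The constraints of size $s$ say that the $s$ largest of the numbers $z_j-\lambda_sy_j/s$ sum to at most $\alpha(1-\lambda_s)$. Equivalently, for some real $\eta_s$,
$$s\eta_s+\sum_j\big(z_j-\lambda_sy_j/s-\eta_s\big)_+\le\alpha(1-\lambda_s).$$
So the maximization is a linear program with $O(K^2)$ variables and constraints. The least-norm selection is a convex quadratic program of the same size. Neither is needed when $a>k$.

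## 7. Proof of Theorem 2

Since $D^\sharp\supseteq D^\circ$, it suffices to prove (a) and (b) for $D^\circ$.

For a random variable $R\in\{0,\dots,K\}$, define
$$B_R(t)=\mathbb E\big[(1-t/R)_+;\,R>0\big],\qquad0\le t\le K.$$
This function is convex and is linear between consecutive integers, and $\mathbb ER=2\int_0^KB_R(t)\,dt$. If $R=|D_z|$, then $B_R(K-m)=L_z(m)$. In particular, $R^\circ=|D^\circ|$ satisfies $B_{R^\circ}(K-m)=L(m)$. By the definition of $L$, for every $R$ and $\delta\ge0$,
$$
B_R(K-m)\le b_m+\delta\ \text{ for }0\le m\le K\quad\Longrightarrow\quad B_R\le B_{R^\circ}+\delta\ \text{ on }[0,K]. \tag{10}
$$
In (a) and (b), put $z=z^D(y)$ and $R=|D_z|$.

**(a)** Let $R'=\min(R,K-k)$. For $m\le k$ we have $B_{R'}(K-m)=0$. For $m>k$, Lemma 6(i) gives
$$B_{R'}(K-m)\le L_z(m)\le z([m])\le b_m.$$
By (10) and Lemma 1,
$$\mathbb ER^\circ\ge\mathbb ER'\ge(1-k/K)\,\mathbb ER\ge(1-k/K)\,\mathbb E|D|.$$

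**(b)** The hypothesis of (10) holds with $\delta=\alpha$ for a symmetric valid rule, by Lemma 5. It holds with $\delta=0$ for a mean-certified rule.

The vector $w$ is a nonnegative combination of the indicators of the sets $(K-r,K]$, so it suffices to treat these. By Lemma 1,
$$\sum_{i>K-r}\pi_i^D\le\mathbb E\min(R,r),\qquad\sum_{i>K-r}\pi_i^\circ=\mathbb E\min(R^\circ,r).$$
Put $\phi(0)=0$, and for $v>0$ put
$$
\phi(v)=2\int_0^{r/2}(1-t/v)_+\,dt=\begin{cases}v,&v\le r/2,\\ r-r^2/(4v),&v>r/2.\end{cases}
$$
For $r/2\le v\le r$ we have $\phi(v)/v=u-u^2/4$ with $u=r/v\in[1,2]$. For $v\ge r$ we have $\phi(v)/r=1-r/(4v)$. Hence $\frac34\min(v,r)\le\phi(v)\le\min(v,r)$ for all $v\ge0$. By (10),
$$
\tfrac34\,\mathbb E\min(R,r)\le2\int_0^{r/2}B_R\le2\int_0^{r/2}B_{R^\circ}+\delta r\le\mathbb E\min(R^\circ,r)+\delta r.
$$

**(c)** Let $K\ge4$, and take
$$y=(\tfrac12,\dots,\tfrac12,1,K),\qquad\mu=\bar y_{[K-1]}=\frac K{2(K-1)}.$$
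Here $L$ interpolates linearly between $(0,0)$, $(K-1,\mu)$ and $(K,1)$. So $\pi_K^\circ=1$, and $\pi_j^\circ=2\mu^2\ge1/2$ for $j<K$. The last knot below $K$ is $K-1>k$, so $D^\sharp=D^\circ$ at this input.

Rejecting exactly $\{K-1,K\}$ satisfies the mean constraints at $y$. Indeed, sets containing $K$ have mean at least $1$, and all other nonempty sets have mean at least $1/2$ and load at most $1/2$. With unit weights on the last two coordinates and zero weights elsewhere, the ratio achieved by $D'$ is $(1+2\mu^2)/2$. This tends to $3/4$ as $K\to\infty$.

Now suppose that some valid rule achieves a constant $\rho\ge0$ against all mean-certified rules, for all inputs and ordered weights. Its symmetrization does too. Let $z$ and $\pi$ be the load and inclusion probabilities of the symmetrized rule at this $y$, and put $\sigma=z([K-2])$. Lemma 5 gives $\sigma+z_{K-1}\le\mu$.

Comparing with $\{K-1,K\}$ on the last two coordinates, and using Lemma 1(ii),
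$$2\rho\le\pi_K+\pi_{K-1}\le1+\sigma+2z_{K-1}\le1+2\mu-\sigma.$$
Comparing with $D^\circ$ under equal weights, and using $\pi_i\le Kz_i$,
$$\rho K/2\le\sum_i\pi_i\le2+K\sigma.$$
Eliminating $\sigma$ gives $\frac52\rho\le2+\frac1{K-1}+\frac2K$. Hence $\rho\le\frac45+\frac6{5(K-1)}$. ∎

## 8. Scope and open questions

The optimality results concern rules that see only the e-values and must be valid for all e-values. They do not cover methods that use known null distributions or dependence assumptions. Applying $D^\sharp$ to BY-calibrated p-values gives a valid rule containing the corresponding rule of [2], but no admissibility among p-value procedures is claimed.

For $\alpha\ge1/2$, the rule $D^\sharp$ is still valid and strictly improves RC-eBH, but parts (b) and (c) of Theorem 1 are not asserted. The best constant, uniform in $K$, that any valid rule can achieve in Theorem 2(c) lies in $[3/4,4/5]$. Its exact value remains open.
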